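\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\title{A Forest That Is Not Ramsey-Nice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\TT{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\maketitle

\begin{abstract}
The Ramsey number $R(H)$ of a graph $H$ is the least $N$ for which a monochromatic copy of $H$ appears in every red-blue coloring of the edges of $K_N$. The graph $H$ is called $2$-nice if this remains true when $K_N$ is replaced by any graph of chromatic number $N=R(H)$.

A graph with a cycle is never $2$-nice, while matchings and stars always are. Bialostocki and Gy\'arf\'as asked whether every forest has this property, for any number of colors.

We show that the answer is no, already for two colors. For every $g$ we construct a forest $H$ and a graph of chromatic number $R(H)+g$ whose edges can be colored red and blue with no monochromatic $H$.
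\end{abstract}

\section{Introduction}

A recurring question in graph theory is whether a theorem about the complete graph $K_N$ holds for all graphs of chromatic number $N$. Here we consider this question for Ramsey's theorem~\cite{Ramsey}. For a graph $G$ and a family of graphs $\TT$, we write $G\to\TT$ if every red-blue edge-coloring of $G$ has a monochromatic copy of a member of $\TT$. The Ramsey number $R(\TT)$ is the least $N$ with $K_N\to\TT$. If $\TT=\{H\}$, we write $G\to H$ and $R(H)$. The analogous number for $k$ colors is $R_k(H)$.

In 2015 Bialostocki and Gy\'arf\'as~\cite{BG} proposed the following notion. A graph $H$ is \emph{$k$-nice} if every $k$-edge-coloring of every graph $G$ with
$$\chi(G)=R_k(H)$$
has a monochromatic copy of $H$. (They used the word \emph{good}; we follow the terminology of~\cite{Nice}.) There are graphs with arbitrarily large girth and chromatic number~\cite{Erdos}, so only forests can be $k$-nice. It is folklore that all forests are $1$-nice. Bialostocki and Gy\'arf\'as asked whether every forest is $k$-nice for every $k$; see \cite[Remark~4]{BG} and~\cite{Garrison}. They knew of no counterexample even when a different forest may be forbidden in each color.

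Several results pointed to a positive answer. Bialostocki and Gy\'arf\'as~\cite{BG} showed that matchings are $k$-nice for all $k$, extending the theorem of Cockayne and Lorimer~\cite{CL}. They also proved that every red-blue edge-colored graph of chromatic number $N$ has a monochromatic tree on $N$ vertices. Garrison~\cite{Garrison} showed that stars are $k$-nice for all $k$, that $P_4$ is $k$-nice for $k\ne3$, and that $P_5$, $P_6$ and $P_7$ are $2$-nice. Aharoni, Alon, Amir, Haxell, Hefetz, Jiang, Kronenberg and Naor~\cite{Nice} studied the analogous property for finite families of graphs, mainly when the number of colors is large.

We answer the question in the negative. The chromatic number can even exceed the Ramsey number by any prescribed amount.

\begin{theorem}\label{main}
For every integer $g\ge0$ there are a forest $H$ and a graph $G$ such that $\chi(G)=R(H)+g$ and $G\not\to H$. In particular, there is a forest that is not $2$-nice.
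\end{theorem}

The forest has to grow with $g$. Indeed, if $H$ is a forest with at least one edge, then every graph without a copy of $H$ is $(v(H)-2)$-degenerate. So if $G\not\to H$, then all subgraphs of $G$ have average degree at most $4(v(H)-2)$, and $\chi(G)<4v(H)\le 4R(H)$.

We first find a counterexample in which a whole family of trees is forbidden. The next theorem then replaces the family by a single forest. We denote by $K_p\vee J$ the graph obtained from $J$ by adding $p$ vertices, each adjacent to all other vertices.

\begin{theorem}\label{transfer}
Let $\TT$ be a finite nonempty family of trees, each with at least one edge, and let $\ell\in\mathbb{N}$. Then there are a forest $H$ and an integer $p\ge1$ such that
\begin{itemize}
\item[(i)] $R(H)=p+R(\TT)$, and
\item[(ii)] $K_p\vee J\not\to H$ for every graph $J$ with $v(J)\le\ell$ and $J\not\to\TT$.
\end{itemize}
\end{theorem}

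The forest in Theorem~\ref{transfer} consists of many disjoint copies of one smaller forest. Ramsey numbers of multiple copies of a graph were determined up to an additive constant by Burr, Erd\H{o}s and Spencer~\cite{BES}, and the constant was studied by Burr~\cite{Burr} and by Buci\'c and Sudakov~\cite{BS}. Our proof of Theorem~\ref{transfer} uses their method, and we choose the smaller forest so that this constant is $R(\TT)-2$.

Our examples are disconnected and use two colors. We do not decide whether every tree is $2$-nice, or whether a fixed forest is $k$-nice for all large $k$.

In Section~\ref{sec:example} we construct the family of trees. Section~\ref{sec:prep} contains the tools for multiple copies of a graph. In Section~\ref{sec:proof} we deduce Theorem~\ref{main} from Theorem~\ref{transfer}, and then prove the latter, treating the lower and the upper bound separately.

\section{An example for families of trees}\label{sec:example}

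The host graph in our example is a $5$-cycle with its vertices replaced by cliques. Such graphs go back to Catlin~\cite{Catlin}. A \emph{double star} is a tree with two adjacent vertices, its \emph{centers}, such that all other vertices are leaves.

Fix an integer $h\ge1$ and set
$$r=8(h+1),\qquad d=rh,\qquad q=d^2,\qquad y=h\binom r2,\qquad D=rq+y.$$
Note that $h\le y$ and $2y<q$. Let $\TT_h$ be the family of all trees $T$ on at most $D+1$ vertices that have at least one of the following properties.
\begin{itemize}
\item[(a)] $v(T)=D+1$, and at least $h+1$ vertices of $T$ have degree at least $3q$.
\item[(b)] $v(T)=D+1$, and some edge of $T$ joins a vertex of degree at least $3q$ to a vertex of degree more than $d$.
\item[(c)] $v(T)\ge D+1-h$, and $T$ is a double star in which both centers have degree at least $3q$.
\end{itemize}

\begin{lemma}\label{host}
There is a graph $J$ with $\chi(J)\ge D+h/2$ and $J\not\to\TT_h$.
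\end{lemma}

\begin{proof}
Take five disjoint cliques $X,Q,Y,Y',Q'$, in this cyclic order, with
$$|X|=h,\qquad |Q|=|Q'|=rq,\qquad |Y|=|Y'|=y.$$
Form $J$ by adding all edges between cyclically consecutive cliques. Then $J$ has $2D+h$ vertices and no independent set of size three, so $\chi(J)\ge D+h/2$.

Split $Q$ into sets $Q_1,\ldots,Q_r$ of size $q$. Split $Y$ into sets $Y_{ij}=Y_{ji}$ of size $h$, one for each pair of distinct $i,j\in\{1,\ldots,r\}$. Split $Q'$ and $Y'$ in the same way. Color blue
\begin{itemize}
\item all edges between $X$ and $Q\cup Q'$,
\item all edges inside $Y\cup Y'$, and
\item for all $i\ne j$, all edges between $Y_{ij}$ and $Q_i\cup Q_j$, and all edges between $Y'_{ij}$ and $Q'_i\cup Q'_j$.
\end{itemize}
Color the other edges of $J$ red.

Vertices of $Q\cup Q'$ have blue degree $h+(r-1)h=d<3q$, and vertices of $Y\cup Y'$ have blue degree $2y-1+2q<3q$. Thus only the $h$ vertices of $X$ can have blue degree at least $3q$. Moreover, all blue neighbors of these vertices have blue degree $d$. Hence no blue tree has property (a), (b) or (c).

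Every red edge lies inside one of $X$, $Q\cup Y$ and $Q'\cup Y'$. These sets have at most $D$ vertices each, so no red tree has property (a) or (b). Suppose that a red double star with centers $v,w$ has property (c). It does not fit in $X$, so by symmetry it lies in $Q\cup Y$. There is no red edge inside $Y$, so we may assume that $v\in Q_i$ for some $i$. If $w\in Q_j$ with $j\ne i$, use this index $j$. If $w\in Q_i\cup Y$, take any $j\ne i$. In both cases $v,w\notin Y_{ij}$, because the edge $vw$ is red, and all edges from $Y_{ij}$ to $\{v,w\}$ are blue. So the double star misses $Y_{ij}$ and has at most $D-h$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{complete}
$R(\TT_h)\le D+1$.
\end{lemma}

\begin{proof}
Put $N=D+1$ and $M=(h+1)(3q+1)$, so that $2M\le rq<N$. Suppose that $K_N$ is colored red and blue with no monochromatic member of $\TT_h$. We regard each color class as a graph on all $N$ vertices. Recall that every forest in a connected graph extends to a spanning tree.

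If a color class is connected, then at most $h$ vertices have degree at least $M$ in it. Otherwise we could greedily choose $h+1$ disjoint stars of this color, with $3q$ leaves each, and extend them to a spanning tree with property (a).

A graph or its complement is connected, so we may assume that the blue graph is connected. Then at least $N-h$ vertices have blue degree less than $M$, and therefore red degree at least $N-M>N/2>M$. Since $N-h>h$, the red graph is not connected. Any two vertices of red degree more than $N/2$ have a common red neighbor. Hence some red component has a vertex set $P$ with
$$|P|\ge N-h>rq\ge16q.$$
Pick a vertex $x\notin P$. All edges from $x$ to $P$ are blue.

Suppose that some $v\in P$ has $d$ blue neighbors in $P$. Join $v$ to these $d$ vertices, and join $x$ to all other vertices of $P$, including $v$. In the resulting blue tree, $v$ has degree $d+1$ and its neighbor $x$ has degree $|P|-d\ge3q$. This tree extends to a blue spanning tree with property (b), which is impossible.

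So the blue graph induced on $P$ has maximum degree less than $d$. Fix $v\in P$. In this induced graph, at most $d^2=q<|P|$ vertices are at distance at most two from $v$. Hence there is a vertex $w\in P\setminus\{v\}$ such that $vw$ is red and $v,w$ have no common blue neighbor in $P$. Every vertex of $P\setminus\{v,w\}$ is joined in red to $v$ or to $w$, and at least $|P|-2-2d\ge6q$ of them are joined in red to both. Assign $3q$ of the latter to each of $v$ and $w$, and assign every remaining vertex to one of its red neighbors in $\{v,w\}$. We obtain a red double star on $P$ with property (c), a contradiction.
\end{proof}

\section{Preparations}\label{sec:prep}

The notions of tie and join, and the structure described in Lemma~\ref{structure}, come from the work on multiple copies in~\cite{BES,Burr,BS}. We need no quantitative bounds, which allows us to include short proofs.

Throughout this section, $U$ is a fixed graph on $u$ vertices with a set of $c$ vertices that meets every edge, where $1\le c<u$. We call this set the \emph{core} of $U$. We also fix an integer $n\ge2$. The disjoint union of $m$ copies of $U$ is denoted by $mU$. All colorings are red-blue edge-colorings of complete graphs.

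\begin{definition}
A \emph{tie} is a set of $u+c$ vertices that contains both a red copy and a blue copy of $U$.

A \emph{$k$-join} is a pair $(A,B)$ of disjoint vertex sets with $|A|=ku$ and $|B|=kc$, such that all edges inside $A$ have one color and all other edges inside $A\cup B$ have the other color.

For $m\ge1$, a coloring is \emph{$m$-bad} if it has exactly $m(u+c)+n-2$ vertices and contains no monochromatic $mU$.
\end{definition}

The vertex set of a $1$-join $(A,B)$ is a tie. One copy of $U$ lies in $A$, and a copy of the other color is obtained by placing the core in $B$ and the remaining vertices in $A$. Consequently, a $k$-join can be partitioned into $k$ ties.

We will often use the following observation. If an $m$-bad coloring contains $j$ disjoint ties, then $j<m$, and deleting these ties leaves an $(m-j)$-bad coloring. Indeed, the ties supply $j$ copies of $U$ in whichever color is needed.

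\begin{lemma}\label{join}
For every $k$ there is an integer $F(k)$ with the following property. If a coloring of $K_N$ has no $k$-join, then all but at most $F(k)$ vertices can be covered by disjoint copies of $U$, all of the same color.
\end{lemma}

\begin{proof}
By the bipartite version of Ramsey's theorem, there is an $f$ such that every red-blue edge-coloring of $K_{f,f}$ has a monochromatic $K_{ku,ku}$. Suppose that our coloring has both a red and a blue $K_{f+1}$. These share at most one vertex, so there are disjoint red and blue cliques of order $f$. A monochromatic $K_{ku,ku}$ between them yields a $k$-join, where $B$ is taken from the clique that has the color of this bipartite graph.

We may therefore assume that there is no blue $K_{f+1}$. Remove disjoint red copies of $K_u$ for as long as possible. What remains has no red $K_u$ and no blue $K_{f+1}$, so by Ramsey's theorem its order is bounded in terms of $u$ and $f$.
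\end{proof}

\begin{lemma}\label{structure}
Let $m$ be sufficiently large in terms of $U$ and $n$, and suppose that an $m$-bad coloring exists. Then for some $m'\ge1$ there is an $m'$-bad coloring whose vertex set has a partition $A\cup B\cup E$ such that
\begin{itemize}
\item[(i)] all edges inside $A$, and all edges between $B$ and $E$, are red;
\item[(ii)] all edges inside $B$, and all edges between $A$ and $B\cup E$, are blue;
\item[(iii)] $|A|,|B|\ge u(|E|+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set
$$w=F(1)(u+c)+n,\qquad k'=w+u(w+1),\qquad k=2^wk',$$
and let $m\ge F(k)$. An $m$-bad coloring has at least $mu+F(k)$ vertices and no monochromatic $mU$. By Lemma~\ref{join} it has a $k$-join $(A_0,B_0)$. Swapping the colors if necessary, we may assume that $A_0$ is a red clique.

Delete a maximal family of disjoint ties outside $A_0\cup B_0$, and let $W$ be the set of vertices left outside $A_0\cup B_0$. Since the complement of $W$ in the original coloring is a disjoint union of ties, the coloring of $W$ is $a$-bad for some $a\ge1$. It has no tie, and hence no $1$-join. Lemma~\ref{join} now gives
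$$a(u+c)+n-2-F(1)<au.$$
Thus $a<F(1)$ and $|W|\le w$.

Classify the vertices of $A_0$ and of $B_0$ by the colors of their edges to $W$. There are at most $2^w$ classes in each of the two sets. So there is a $k'$-join $(A_1,B_1)$ with $A_1\subseteq A_0$ and $B_1\subseteq B_0$, such that every vertex of $W$ sends edges of only one color to $A_1$ and edges of only one color to $B_1$. The rest of $A_0\cup B_0$ is a $(k-k')$-join. Partition it into ties and delete them.

Let $E$ be the set of vertices of $W$ that are joined in blue to $A_1$ and in red to $B_1$. Consider a vertex $z\in W\setminus E$. If $z$ is joined in red to $A_1$, then $z$ forms a tie with any $u-1$ vertices of $A_1$ and any $c$ vertices of $B_1$. Here the red copy of $U$ uses $z$, while the blue copy avoids $z$, which is possible as $u-c\le u-1$. Otherwise $z$ is joined in blue to both $A_1$ and $B_1$. Then any $u$ vertices of $A_1$, together with $z$ and any $c-1$ vertices of $B_1$, form a $1$-join and hence a tie.

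Choose such ties for all $z\in W\setminus E$, pairwise disjoint, and delete them. Let $A\subseteq A_1$ and $B\subseteq B_1$ be the sets that remain. Both have at least $k'-w=u(w+1)$ vertices, so (i)--(iii) hold. We have deleted only disjoint ties, so the coloring of $A\cup B\cup E$ is $m'$-bad for some $m'\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Set up of the proof}

We first deduce Theorem~\ref{main} from Theorem~\ref{transfer}. Given $g$, put $h=2g+2$ and let $J$ be the graph from Lemma~\ref{host}. By Lemma~\ref{complete},
$$\chi(J)\ge D+1+g\ge R(\TT_h)+g.$$
Apply Theorem~\ref{transfer} with $\TT=\TT_h$ and $\ell=v(J)$ to get a forest $H$ and an integer $p$. Then $K_p\vee J\not\to H$, and
$$\chi(K_p\vee J)=p+\chi(J)\ge p+R(\TT_h)+g=R(H)+g.$$
Deleting a vertex lowers the chromatic number by at most one. So $K_p\vee J$ has a subgraph $G$ with $\chi(G)=R(H)+g$, and $G\not\to H$ as required.

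It remains to prove Theorem~\ref{transfer}. Let $\TT=\{T_1,\ldots,T_s\}$ and $n=R(\TT)$, and note that $n\ge2$. By increasing $\ell$, we may assume that $\ell\ge n$. Put
$$L=\ell+\max_i v(T_i).$$
Let $T_i^+$ be the tree obtained from $T_i$ by attaching $L$ new leaves to every vertex. We call the original vertices of $T_i$ the \emph{core} of $T_i^+$. Let $U$ be the disjoint union of $T_1^+,\ldots,T_s^+$. The union of their cores meets every edge of $U$, so Section~\ref{sec:prep} applies with
$$c=\sum_{i=1}^s v(T_i)\qquad\text{and}\qquad u=(L+1)c.$$
Fix $m$ large enough for Lemma~\ref{structure}, and define
$$H=mU,\qquad p=m(u+c)-2.$$

\subsection{The lower bound}

The following lemma is part (ii) of Theorem~\ref{transfer}. Applied to $J=K_{n-1}$, it also gives $R(H)\ge p+n$.

\begin{lemma}\label{lower}
If $v(J)\le\ell$ and $J\not\to\TT$, then $K_p\vee J\not\to H$.
\end{lemma}

\begin{proof}
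Write $E=V(J)$, and color the edges of $J$ with no monochromatic member of $\TT$. Split the vertices of $K_p$ into sets $A$ and $B$ with $|A|=mu-1$ and $|B|=mc-1$. Color red the edges inside $A$ and the edges between $B$ and $E$. Color blue the edges inside $B$ and the edges between $A$ and $B\cup E$.

A red copy of $T_i^+$ is connected, so it lies in $A$ or in $B\cup E$. The vertices of $B$ have red degree at most $\ell<L$. In the second case the core would therefore lie in $E$, giving a red $T_i$ in $J$. Hence a red copy of $H$ would lie entirely in $A$, which has too few vertices.

Next we claim that every blue copy of $T_i^+$ has at least $v(T_i)$ vertices in $B$. If some core vertex lies in $A$, then its $L$ leaves lie in $B\cup E$, and at least $L-\ell\ge v(T_i)$ of them lie in $B$. Otherwise the core lies in $B\cup E$. It is connected and there is no blue edge between $B$ and $E$, so it lies in one of these two sets. As $J$ has no blue $T_i$, it lies in $B$. This proves the claim. A blue copy of $H$ would thus have at least $mc$ vertices in $B$, which is impossible.
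\end{proof}

\subsection{The upper bound}

The last lemma completes the proof of Theorem~\ref{transfer}, and hence of Theorem~\ref{main}.

\begin{lemma}\label{upper}
$R(H)\le p+n$.
\end{lemma}

\begin{proof}
Suppose not. Since $p+n=m(u+c)+n-2$, there is an $m$-bad coloring. Lemma~\ref{structure} provides an $m'$-bad coloring with a partition $A\cup B\cup E$ satisfying (i)--(iii). In particular,
\begin{equation}\label{total}
|A|+|B|+|E|=m'(u+c)+n-2.
\end{equation}
The red clique $A$ does not contain $m'U$, so $u(|E|+1)\le|A|<m'u$. Thus $|E|<m'$.

Choose a maximal family of vertex-disjoint monochromatic copies of members of $\TT$ inside $E$. Let $e_r$ and $e_b$ be the numbers of vertices covered by the red and by the blue copies, respectively. Fewer than $n=R(\TT)$ vertices of $E$ are left uncovered, so
\begin{equation}\label{leftover}
|E|\le e_r+e_b+n-1.
\end{equation}
Each $T_i$ is chosen fewer than $m'$ times, because $|E|<m'$.

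All edges between $E$ and $B$ are red, and $|B|\ge u|E|\ge Le_r$. So we can extend every chosen red $T_i$ to a red $T_i^+$, using distinct leaves from $B$. This embeds some of the components of $m'U$ in red. The other components have $m'u-(L+1)e_r$ vertices in total, and they cannot fit in the red clique $A$. Hence
\begin{equation}\label{sizeA}
|A|\le m'u-(L+1)e_r-1\le m'u-e_r-1.
\end{equation}
Combining \eqref{total}, \eqref{leftover} and \eqref{sizeA}, we obtain
\begin{equation}\label{sizeB}
|B|\ge m'c-e_b.
\end{equation}
Also, \eqref{total} together with $|E|<m'$ and $n\ge2$ gives
\begin{equation}\label{sizeAB}
|A|+|B|\ge m'u.
\end{equation}

We now find a blue $m'U$. All edges between $E$ and $A$ are blue, and $|A|\ge Le_b$. Extend every chosen blue $T_i$ to a blue $T_i^+$, using distinct leaves from $A$. The remaining components of $m'U$ have $m'c-e_b$ core vertices in total. By \eqref{sizeB} we can place these in the blue clique $B$. By \eqref{sizeAB}, the number of vertices of $A\cup B$ that are still unused is at least
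$$m'u-Le_b-(m'c-e_b)\ge L(m'c-e_b).$$
Each of them is joined in blue to all core vertices placed in $B$, so they can serve as the missing $L(m'c-e_b)$ leaves. This gives a blue $m'U$ in an $m'$-bad coloring, a contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Nice}
R.~Aharoni, N.~Alon, M.~Amir, P.~Haxell, D.~Hefetz, Z.~Jiang, G.~Kronenberg and A.~Naor,
Ramsey-nice families of graphs,
\emph{European J. Combin.} 72 (2018), 29--44.

\bibitem{BG}
A.~Bialostocki and A.~Gy\'arf\'as,
Replacing the host $K_n$ by $n$-chromatic graphs in Ramsey-type results,
arXiv:1506.04495 (2015).

\bibitem{BS}
M.~Buci\'c and B.~Sudakov,
Tight Ramsey bounds for multiple copies of a graph,
\emph{Adv. Comb.} (2023), Paper No.~1.

\bibitem{Burr}
S.~A.~Burr,
On the Ramsey numbers $r(G,nH)$ and $r(nG,nH)$ when $n$ is large,
\emph{Discrete Math.} 65 (1987), 215--229.

\bibitem{BES}
S.~A.~Burr, P.~Erd\H{o}s and J.~H.~Spencer,
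Ramsey theorems for multiple copies of graphs,
\emph{Trans. Amer. Math. Soc.} 209 (1975), 87--99.

\bibitem{Catlin}
P.~A.~Catlin,
Haj\'os' graph-coloring conjecture: variations and counterexamples,
\emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{CL}
E.~J.~Cockayne and P.~J.~Lorimer,
The Ramsey number for stripes,
\emph{J. Austral. Math. Soc.} 19 (1975), 252--256.

\bibitem{Erdos}
P.~Erd\H{o}s,
Graph theory and probability,
\emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Garrison}
P.~Garrison,
Good graph hunting,
arXiv:1508.01833 (2015).

\bibitem{Ramsey}
F.~P.~Ramsey,
On a problem of formal logic,
\emph{Proc. London Math. Soc.} 30 (1930), 264--286.

\end{thebibliography}

\end{document}
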